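\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cen}{\mathrm{cen}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Unit}{\textsf{MG-Unit}}
\newcommand{\Setup}{\textsf{MG-Setup}}
\newcommand{\Metric}{\textsf{MG-Metric}}
\newcommand{\Quota}{\textsf{MG-Quota}}

\title{The Approximability of the Multi-token Markov Game\\ with Switching Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multi-token Markov game with switching costs, a player advances one Markov chain at a time until $K$ chains have reached their targets, and pays for every step and every change of chain. For unit switching cost and $K=1$, Li and Liu proved that a natural index strategy is a constant factor approximation. Their constant is about $10^5$, and they suspected that the truth is small.

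We show that the ratio of this strategy lies between $1.619$ and $2$. We then settle the approximability of the problem. It has an efficient polynomial-time approximation scheme, even with chain-dependent setup costs and any fixed $K$, and it has no fully polynomial scheme unless $\mathsf P=\mathsf{NP}$. For setup costs and unbounded $K$ we obtain the ratio $1+1/\sqrt2$. For general metrics we extend the constant factor approximation to chains with random rewards, which answers another question of Li and Liu.
\end{abstract}

\section{Introduction}

The Gittins index theorem \cite{GJ74} solves the Markovian multi-armed bandit problem one arm at a time: every state receives a number, and it is optimal to play the arm whose number is best. Dumitriu, Tetali and Winkler \cite{DTW03} proved an undiscounted version for the \emph{multi-token Markov game}, where the goal is to bring one of several chains to its target as cheaply as possible.

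This structure is lost once changing arms has a price. Banks and Sundaram \cite{BS94} showed that no index is then optimal. Li and Liu \cite{LL22} therefore studied approximation algorithms for the Markov game with switching costs. They gave an index strategy for unit switching cost and a more elaborate strategy for general metrics, both with very large constant ratios. We ask how good their index really is, and how close to the optimum an efficient strategy can come.

\subsection{Problem Definitions and Our Contributions}

\begin{definition}[Markov system \cite{DTW03}]
A Markov system, or chain, is a finite Markov chain with a start state and an absorbing target that is reachable from every state. A step from a non-target state $u$ has a movement cost $C_u\ge0$. The chain is \emph{finished} when it reaches its target.
\end{definition}

All input numbers are rational. The running time of a strategy is the time it needs to choose a move. Strategies may be randomized, and they are compared with the optimal adaptive strategy.

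\subsubsection{Unit Switching Cost and Setup Costs}

\begin{definition}[\Setup\ and \Unit]
We are given $n$ independent chains with start states $s_i$, setup costs $c_i>0$, and an integer $K\le n$. The player pays $c_i$ for each step on chain $i$ that does not directly follow another step on chain $i$. The goal is to finish $K$ chains at the least expected total cost. The problem \Unit\ of \cite{LL22} is the case $K=1$, $c_i=1$.
\end{definition}

Our first result concerns the index strategy of \cite{LL22}, which is recalled in Section~\ref{sec:index}.

\begin{theorem}\label{thm:index}
The index strategy is a $2$-approximation for \Setup\ with $K=1$, and in particular for \Unit. Its worst-case ratio on \Unit\ is at least $(5/2)^{10/19}>1.619$.
\end{theorem}

Our main result is that other strategies come arbitrarily close to the optimum.

\begin{theorem}\label{thm:ptas}
For every $K$ and $\eps>0$, \Setup\ has a $(1+\eps)$-approximate strategy with running time $f(\eps,K)\cdot\mathrm{poly}(\text{input size})$.
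\end{theorem}

The function $f$ grows extremely fast. The next theorem shows that it cannot be a polynomial.

\begin{theorem}\label{thm:hard}
It is NP-hard to approximate the optimal cost of \Unit\ within a factor $1+1/p(\text{input size})$, for some polynomial $p$.
\end{theorem}

When $K$ is part of the input we do not obtain a scheme, but a short argument gives a small constant.

\begin{theorem}\label{thm:allK}
\Setup\ has a polynomial-time $(1+1/\sqrt2)$-approximation for arbitrary $K$. The same holds if the goal is to finish a basis of a given matroid.
\end{theorem}

\noindent{\bf Our technique:}
For Theorem~\ref{thm:index} we write the cost of the strategy and a lower bound on the optimum as expectations of two random variables, and interpolate between them.

For Theorem~\ref{thm:ptas} we first cut the range of Gittins indices into bands. This reduces the problem to games in which the expected number of chains that can succeed is bounded. In such a game a few chains have a noticeable chance of success, and they can be described with constantly many bits. Each of the others can only, on rare occasions, turn into a chain of the first kind. We show that the many unlikely chains act like a deterministic supply of such occasions. A near-optimal strategy is then a decision tree of constant size together with a solution of a linear program.

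\subsubsection{General Metric Switching Cost}

\begin{definition}[\Quota]
The chains occupy distinct points of a metric space. The player starts at a further point, the root, and pays for the distance travelled. Finishing chain $i$ yields an independent random reward $R_i\in\mathbb Z_{\ge0}$ with an explicitly given distribution. The goal is to collect total reward at least $K$ at the least expected cost. We assume that $\sum_iR_i\ge K$ surely.
\end{definition}

The case $R_i\equiv1$ is the problem \Metric\ of \cite{LL22}, where the general case is posed as an open problem.

\begin{theorem}\label{thm:quota}
\Quota\ has a polynomial-time constant factor approximation.
\end{theorem}

\noindent{\bf Our technique:}
For each budget we build a non-adaptive batch of plays. With probability $3/4$ it collects at least as much reward as the optimal strategy does within that budget.

\section{Related Work}

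The index of Theorem~\ref{thm:index} goes back, for discounted bandits, to Asawa and Teneketzis \cite{AT96}; see \cite{NM08} for its computation. Constant factor guarantees with switching costs are known for other objectives, namely budgeted learning \cite{GM09,Guh26} and a class of restless bandits \cite{GMS10}. For the present game we know of no bounds better than those of \cite{LL22}. Without switching costs, Gupta et al.\ \cite{GJSS19} treat the game under combinatorial constraints.

Approximation schemes exist for several problems in which each box is probed at most once \cite{FLX18,SS21,BHL26}. In our game a chain can be left and resumed many times, and its state must be remembered in between. We borrow the use of small decision trees and of Poisson approximation from \cite{LY13,FLX18}, and the shifting argument from \cite{HM85}. The reduction behind Theorem~\ref{thm:hard} encodes an ordering problem; a related ordering problem was shown NP-hard in \cite{ASZ20}.

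Stochastic $k$-TSP was studied in \cite{ENS17,JLLS20}. Jiang et al.\ \cite{JLLS20} handle random rewards and random costs separately. Our proof of Theorem~\ref{thm:quota} adapts their ideas of repeated orienteering and of a critical scale, inside the doubling framework of \cite{ENS17,JLLS20,LL22}.

\section{Preliminaries}

\textbf{Notation:} $\OPT$ is the optimal expected cost, and $\E[X;A]=\E[X\ind_A]$. A \emph{visit} is a maximal run of consecutive steps on one chain. The chain played last is \emph{active}. We think of all trajectories as drawn in advance and revealed step by step.

\subsection{Grade}

Suppose a player starts a chain at $u$, pays its movement costs, may stop at any time, and wins a prize $g$ at the target. Let $\val_u(g)$ be the best expected net gain. The \emph{grade} $\gamma_u$ is the largest $g$ with $\val_u(g)=0$. Grades are computable in polynomial time \cite{DTW03}. The \emph{prevailing cost} $W_u$ is the largest grade on the random trajectory from $u$, and we write $W_i=W_{s_i}$. To play a chain \emph{to threshold $g$} is to advance it while it is unfinished and its current grade is at most $g$.

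\begin{lemma}[\cite{DTW03}; see also \cite{GJSS19} and Section 3.1 of \cite{LL22}]\label{lem:fair}
Let a strategy play a chain from $u$, using the past of the chain and independent randomness. Its expected movement cost on the chain is at least $\E[W_u;\text{the chain is finished}]$. Playing to threshold $g$ finishes the chain exactly when $W_u\le g$, costs $\E[W_u;W_u\le g]$, and attains $\val_u(g)=\E(g-W_u)^+$.
\end{lemma}

As in \cite{LL22}, a setup of chain $i$ at $u$ is viewed as a step of cost $c_i$ from a \emph{dummy state} to $u$. The grade $\gamma'_u>\gamma_u$ of the dummy state satisfies
\begin{equation}\label{eq:dummy}
\E(\gamma'_u-W_u)^+=c_i .
\end{equation}
Put $g_i=\gamma'_{s_i}$ and $Y_i=\max(g_i,W_i)$. Then $Y_i$ is the prevailing cost of chain $i$ including its first setup, and \eqref{eq:dummy} gives
\begin{equation}\label{eq:first}
\Pr[Y_i=g_i]\ge c_i/g_i .
\end{equation}
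The \emph{one-setup game} charges only the first setup of each chain. It is a relaxation of \Setup, and it is a Markov game without switching costs. By Lemma~\ref{lem:fair}, $\OPT\ge\E\min_iY_i$ when $K=1$.

\subsection{The Prefetching Technique}

We often let one strategy simulate another. To \emph{prefetch} a step is to make it early and show its outcome to the simulated strategy only on request. To make a step \emph{privately} is to sample its outcome without playing it. The first use of prefetching resembles randomized ski rental.

\begin{proof}[Proof of Theorem~\ref{thm:allK}]
For matroid constraints the one-setup game has an efficient optimal strategy \cite{GJSS19}, and we simulate it. Lay the steps of chain $i$ along $[0,\infty)$ as consecutive half-open intervals whose lengths are their costs. Put marks at $(U+j)\sqrt2\,c_i$ for $j=0,1,\dots$, where $U$ is uniform in $[0,1)$. When a step is requested that we have not made, we make it, and then prefetch until the next step contains a mark or the chain is finished.

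Suppose the simulated strategy enters chain $i$ and spends movement cost $m_i$ there. This is independent of $U$. Every visit but the first starts with a requested step containing a mark, so repeated setups cost at most $m_i/\sqrt2$ on average. The steps never requested lie between $m_i$ and the next mark, so they cost at most $c_i/\sqrt2$ on average. The total is at most $(1+1/\sqrt2)(c_i+m_i)$.
\end{proof}

We also need a memoryless version. An \emph{$\eta$-block} consists of one step, after which, at each state $v$ reached, the block ends with probability $\min(1,C_v/\eta)$ and otherwise continues. It also ends at absorption. Blocks form a Markov system on the same states. Its transition probabilities and (expected) costs are found by solving linear systems.

\begin{lemma}\label{lem:block}
Suppose a strategy enters a chain with probability $p$ and spends expected movement cost $m$ on it. It can be simulated by whole $\eta$-blocks, with no extra setups, expected movement cost at most $m+p\eta$, and at most $p+m/\eta$ blocks in expectation.
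\end{lemma}

\begin{proof}
Play a whole block whenever its first step is requested. A requested step from $v$, other than the very first, starts a block with probability at most $C_v/\eta$. The steps never requested belong to the last block. At each of their states the expected cost is at most $\eta$ times the probability that the block ends there, and the block ends only once.
\end{proof}

\section{Markov Game with Unit Metric: the Index Strategy}\label{sec:index}

In this section $K=1$ and the setup costs are arbitrary. We prove the upper bound of Theorem~\ref{thm:index}; the lower bound is in Appendix~\ref{app:example}.

\paragraph{Algorithm 1 \cite{LL22}.}
A chain in state $u$ has index $\gamma_u$ if it is active and $\gamma'_u$ otherwise. Always play a chain of least index. We break ties in favour of the active chain, and then by a fixed order.

\subsection{Analysis}

A visit enters some chain with index $e$ and plays it to threshold $h$, where $h\ge e$ is the least index of the other chains. If the visit fails, the next one has entry index $h$. The \emph{level} of a step is the maximum of $e$ and the grades from which this visit has stepped so far, the present step included. Levels never decrease. Let $Z$ be the level of the last step. Applying Lemma~\ref{lem:fair} to each visit, from its dummy state, shows that the expected cost of Algorithm 1 is $\E Z$. We compare $Z$ with $Y^*=\min_iY_i$.

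A \emph{round} of a chain begins at the start of the game, and again whenever the strategy leaves that chain. It consists of a wait and the following visit. For a round beginning at $u$, write $e=\gamma'_u$ and $W=W_u$. If $W\le e$, the round is the last of its chain, since its visit would succeed. If the round is not the first, then $\gamma_u$ exceeds $g_i$ and all earlier grades of the chain, so $Y_i=W$.

Consider the round that chain $i$ is in when the game ends. Let $\ell_i=0$ if it is the first round, and $\ell_i=(e-W)^+$ otherwise. In both cases $Y_i+\ell_i=\max(e,W)$. This equals $Z$ for the finished chain and is at least $Z$ for the others. Hence
\[
X_\theta=\min_i\,(Y_i+\theta\ell_i),\qquad 0\le\theta\le1,
\]
is piecewise linear, concave and nondecreasing, with $X_0=Y^*$ and $X_1=Z$. Let $\ell(\theta)$ be its right derivative. Define
\[
\kappa(y)=\frac1y\sum_{i:\,g_i\le y}c_i,\qquad \Theta(y)=y\,e^{\kappa(y)} .
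\]

\begin{lemma}\label{lem:idx1}
For every $\theta\in[0,1)$,
\[
\E[\Theta(X_\theta);\ \ell(\theta)>0]\le\int_0^\infty(1-\kappa(y))^+e^{\kappa(y)}\Pr[Z>y]\,dy .
\]
\end{lemma}

\begin{proof}
We first show that, for each $g$, the event $\{X_\theta\ge g\}$ is independent of the chains with $g_i\ge g$. Stop the strategy just before its first step of level at least $g$. Those chains are still untouched. If the game is over, then $X_\theta\le Z<g$. Otherwise every chain with $Y_i<g$ is waiting in a round that is not its first and has $W<g\le e$. That round is its last, so $\ell_i$ is determined by the run so far and the chain's own trajectory. Only such chains can make $X_\theta<g$, which proves the claim.

The function $\Theta$ has derivative $(1-\kappa)e^\kappa$ between the points $g_i$. At such a point $g$ it jumps by $J_g=\Theta(g)(1-e^{-m_g})$, where $m_g=\sum_{i:\,g_i=g}c_i/g$. Therefore
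\[
\E\,\Theta(X_\theta)=\int_0^\infty(1-\kappa)e^{\kappa}\Pr[X_\theta>y]\,dy+\sum_gJ_g\Pr[X_\theta\ge g].
\]
Let $A_g$ be the event that $X_\theta\ge g$ and $Y_i=g_i=g$ for some $i$. By the claim and \eqref{eq:first}, $\Pr[A_g]\ge(1-e^{-m_g})\Pr[X_\theta\ge g]$. On $A_g$ that chain has $\ell_i=0$, so $X_\theta=g$ and $\ell(\theta)=0$. The events $A_g$ are thus disjoint, and the last sum is at most $\E[\Theta(X_\theta);\ell(\theta)=0]$. Subtract this and use $X_\theta\le Z$.
\end{proof}

\begin{lemma}\label{lem:idx2}
$\displaystyle \E\int_0^1\frac{\ell(\theta)^2}{\Theta(X_\theta)}\,d\theta\le\int_0^\infty\kappa(y)e^{-\kappa(y)}\Pr[Z>y]\,dy$.
\end{lemma}

\begin{proof}
If $Z>y$, stop the strategy after its last step of level at most $y$. Let $D(y)$ be the sum of $(e-W)^+$ over the chains that are then waiting in a round other than their first. All of them have $g_i\le y$. By \eqref{eq:dummy}, each term has conditional mean $c_i$, so
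\[
\E[D(y);Z>y]\le y\,\kappa(y)\Pr[Z>y].
\]
Now substitute $y=X_\theta$ where $\ell(\theta)>0$. For almost every $y\in(Y^*,Z)$, the slope $\ell(\theta)$ equals $e-W$ for a round that is not the first of its chain and has $W<y<e$. This round began at a level below $W$, and its visit cannot start below level $e$. So it is counted in $D(y)$. The inner integral is therefore at most $\int_0^ZD(y)/\Theta(y)\,dy$, and we take expectations.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:index}]
Let $\lambda=e^{-1/2}/2$. For $\ell>0$ we have $\ell\le\lambda\Theta+\ell^2/(4\lambda\Theta)$. Since $Z-Y^*=\int_0^1\ell(\theta)\,d\theta$, the two lemmas give, with $s=\kappa(y)-1/2$,
\[
\E[Z-Y^*]\le\frac12\int_0^\infty\Big[(1-\kappa)^+e^{s}+\kappa e^{-s}\Big]\Pr[Z>y]\,dy .
\]
For $\kappa\le1$ the bracket equals $\cosh s-2s\sinh s\le1$. For $\kappa>1$ it is at most $e^{-1/2}$. Hence $\E[Z-Y^*]\le\E Z/2$, that is, $\E Z\le2\,\E Y^*\le2\,\OPT$.
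\end{proof}

\section{Markov Game with Setup Costs: an Approximation Scheme}

In this section we prove Theorem~\ref{thm:ptas}. We take $1/\eps\ge2$ to be an integer. A \emph{constant} depends only on $\eps$ and $K$, and $O(\cdot)$ hides a dependence on $K$ only.

A \emph{game with quitting} is an instance of \Setup, with at most $K$ chains to be finished, that has two extra features. First, the player may stop at any time and pay a \emph{quit price} $q$ for each finished chain still missing. Second, some states may be \emph{dead}, meaning that they cannot be played. A dead state has grade $\infty$. Lemma~\ref{lem:fair} still applies, as one sees by giving such a state a very expensive step to the target. The core of the proof is an additive guarantee.

\begin{proposition}\label{prop:add}
Every game with quitting has a strategy, with running time a constant times a fixed polynomial, whose expected cost exceeds the optimum by $O(\eps)\,q$.
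\end{proposition}

\subsection{Reduction to Games with Quitting}

We first derive Theorem~\ref{thm:ptas} from Proposition~\ref{prop:add}. Replace the steps of chain $i$ by $\eps c_i$-blocks, and add $\eps^2c_i$ to the cost of each block. By Lemma~\ref{lem:block} this raises $\OPT$ by a factor of at most $1+2\eps$. So we may assume that
\begin{equation}\label{eq:norm}
C_u\ge\eps^2c_i\quad\text{for every non-target state $u$ of chain $i$.}
\end{equation}
Let $Q=1+\eps^{-2}$ and $T=\eps^{-3}$. Draw $t$ uniformly from $\{0,\dots,T-1\}$ and put $a_j=2^{t+jT}$ for $j\in\mathbb Z$. A step is in \emph{band $j$} if the largest grade its chain has reached before the step lies in $(a_j,a_{j+1}]$. Define
\[
N(a)=|\{i:W_i\le a\}|,\qquad S(a)=\Pr[N(a)<K],\qquad F(a)=\sum_{i:\,\gamma_{s_i}\le a}c_i .
\]
On the event $E_j=\{N(a_j)<K\}$ we define a game $G_j$. Each chain with $W_i>a_j$ starts from the first state on its trajectory with grade above $a_j$. States of grade above $a_{j+1}$ are dead. The player must finish $K-N(a_j)$ chains, and the quit price is $Qa_{j+1}$. Let $V_j$ be the optimal cost of $G_j$, a random variable defined on $E_j$.

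\paragraph{Algorithm 2.}
Start at the lowest nonempty band. In band $j$, use Proposition~\ref{prop:add}, with a suitably smaller constant in place of $\eps$, to play $G_j$ within additive error $a_j$. If that strategy quits, play the chains one after another to threshold $a_{j+1}$, stopping once $K$ are finished. Then go to band $j+1$.

\medskip
The closing sweep has expected movement cost at most $a_{j+1}$ per chain it finishes. By \eqref{eq:norm}, its setups cost at most $\eps^{-2}$ times its movement. So the quit price pays for the sweep. Band $j$ is reached exactly on $E_j$, and in the start state of $G_j$. Hence, for fixed $t$, Algorithm 2 costs at most
\begin{equation}\label{eq:alg2}
\sum_j\E[V_j;E_j]+\sum_ja_jS(a_j).
\end{equation}

Let $\widehat W$ be the largest $W_i$ among the chains finished by an optimal strategy. By Lemma~\ref{lem:fair}, $\int_0^\infty S(a)\,da\le\E\widehat W\le\OPT$.

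\begin{lemma}\label{lem:bands}
For every $t$,
\[
\sum_j\E[V_j;E_j]\le\OPT+\sum_j\Big(F(a_j)S(a_j)+KQa_j\Pr[\widehat W>a_j]\Big).
\]
\end{lemma}

\begin{proof}
Condition on all steps in bands below $j$, and suppose $E_j$ holds. We play $G_j$ by simulating the optimal strategy. Steps in lower bands are known, steps in band $j$ are really played, and steps in higher bands are made privately. If $\widehat W\le a_{j+1}$, we finish enough chains. Otherwise we quit and pay at most $KQa_{j+1}$.

We pay at most one setup for each simulated visit that contains a step of band $j$. If the visit begins in band $j$, we charge this to the setup of the optimal strategy. A visit that begins in a lower band occurs at most once per chain, and only for chains with $\gamma_{s_i}\le a_j$. Such visits cost at most $F(a_j)$. When we sum over $j$, every payment of the optimal strategy is charged at most once.
\end{proof}

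\begin{lemma}\label{lem:setups}
$\sum_{k\in\mathbb Z}F(2^k)S(2^k)=O(\eps^{-2})\,\OPT$.
\end{lemma}

\begin{proof}
Write $S_k=S(2^k)$, so that $\sum_k2^kS_k\le2\,\OPT$. Let $I_l$ be the set of chains with $\gamma_{s_i}\in(2^{l-1},2^l]$. Let $x_l=\sum_{i\in I_l}c_i$ and $h_l=\eps^2x_l2^{-l}$. Playing $i\in I_l$ to threshold $2^l$ costs at least $C_{s_i}\ge\eps^2c_i$ and at most $2^l\Pr[W_i\le2^l]$. So the number $N_l$ of $i\in I_l$ with $W_i\le2^l$ has mean at least $h_l$, and
\[
\Pr[N_l<K]\le2^K\,\E\,2^{-N_l}\le2^Ke^{-h_l/2}.
\]
The chains in $I_l$ never count towards $N(2^{l-1})$. Thus $S_k\le2^Ke^{-h_l/2}S_{l-1}$ for $k\ge l$, and
\[
x_lS_k\le\eps^{-2}2^{l}\,2^{K/2}h_le^{-h_l/4}\sqrt{S_{l-1}S_k}
=O(\eps^{-2})\,2^{(l-k)/2}\big(2^lS_{l-1}+2^kS_k\big).
\]
Sum over all pairs $l\le k$.
\end{proof}

Each power of two is one of the $a_j$ with probability $1/T$. Also $\sum_k2^k\Pr[\widehat W>2^k]\le2\,\OPT$. Averaging \eqref{eq:alg2} over $t$ and using the two lemmas, we find that Algorithm 2 costs at most
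\[
\big(1+O(\eps^{-2}/T)\big)\OPT=(1+O(\eps))\,\OPT .
\]
There are polynomially many bands, so Theorem~\ref{thm:ptas} follows. It remains to prove Proposition~\ref{prop:add}.

\subsection{Reduction to Bounded Games}

Scale the quit price to $1$. Let $w(u)$ be the probability that a chain played from $u$ reaches its target before it dies. Put $J=1/\eps$ and $H=J^J$. Call a game \emph{bounded} if its quit price is at most $1$ and the following hold:
\begin{itemize}
\item $\sum_iw(s_i)\le H$, and $c_i\le w(s_i)$ for all $i$;
\item from every state $u$, playing until absorption has expected movement cost at most $w(u)$.
\end{itemize}

\begin{lemma}\label{lem:bounded}
It suffices to solve bounded games within additive error $O(\eps)$.
\end{lemma}

\begin{proof}
Given a game $G$, let $\mu(g)=\sum_i\Pr[Y_i\le g]$. Let $l$ be the largest integer in $[0,J]$ with $\mu(l\eps)\le J^l$; it exists because $\mu(0)=0$. Put $g=l\eps$. Form $G'$ by deleting the chains with $g_i>g$, declaring the states of grade above $g$ dead, and setting the quit price to $g$. By Lemma~\ref{lem:fair} and \eqref{eq:first}, $G'$ is bounded, and its setup costs sum to at most $J^l$.

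The optimum of $G'$ is at most that of $G$. Indeed, simulate a strategy for $G$, making privately the steps that are unavailable in $G'$, and pay $g$ for each chain finished in this way. By Lemma~\ref{lem:fair}, the simulated strategy spends at least as much in expectation on those steps and on the setups of deleted chains.

Conversely, follow a strategy for $G'$. If $l=J$, it is already a strategy for $G$. Otherwise $\mu:=\mu(g+\eps)>J^{l+1}$. When the strategy quits, take the chains with $g_i\le g+\eps$ in uniformly random order. Play each to threshold $g+\eps$ until enough are finished, and quit if the list runs out. The movement, together with the setups of chains outside $G'$, costs at most $g+\eps$ per finished chain in expectation.

Call chain $i$ \emph{good} if $Y_i\le g+\eps$. Any sum $X$ of independent Bernoulli variables satisfies
\[
\E\frac1{1+X}=\int_0^1\E z^X\,dz\le\frac1{\E X}.
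\]
A chain of $G'$ is entered in the sweep only if fewer than $K$ good chains precede it. This has probability at most $K/(\mu-1)$, so these setups cost at most $KJ^l/(\mu-1)=O(\eps)$. The list runs out only if fewer than $K$ chains are good, which has probability at most $K/\mu=O(\eps)$.
\end{proof}

\subsection{Tokens and Suppliers}

From now on the game is bounded, with quit price $q\le1$. Whenever one of our simulations fails, we quit. A failure event of probability $O(\eps)$ therefore adds only $O(\eps)$ to the cost.

We use two thresholds $\delta<\beta$. The parameters $\eta,L,\xi,m,\rho,D$ below depend only on $\beta$, $\eps$ and $K$. We let $\delta=\delta(\beta)$ be sufficiently small in terms of all of them.

\paragraph{Separating two scales.}
For $x>0$ let
\[
\psi(x)=\sum_i\Big(w(s_i)\ind[w(s_i)>x]+\E[\text{movement cost of chain $i$ after $w$ first exceeds $x$}]\Big),
\]
where every chain is played until absorption. This function is nonincreasing and lies in $[0,2H]$. Consider the sequence $\beta_0=1/2$, $\beta_{r+1}=\delta(\beta_r)$. Among its first $2H/\eps$ consecutive pairs there is a pair $(\beta,\delta)$ with $\psi(\delta)-\psi(\beta)\le\eps$. Fix it.

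Call a chain \emph{large} from the first moment at which $w>\beta$, and \emph{small} until then. A finished chain is large. We make two changes.
\begin{itemize}
\item Delete the chains with $\delta<w(s_i)\le\beta$. They can be simulated privately, with failure if one of them finishes.
\item When a small chain steps to a state with $\delta<w\le\beta$, prefetch until it dies or becomes large. Regard all of this as a single step, with its expected cost.
\end{itemize}
By the choice of $(\beta,\delta)$, these changes cost $O(\eps)$. Now every small chain has $c_i\le\delta$ and visits only states with $w\le\delta$. Since $w$ is a martingale along a trajectory, a small chain at $u$ ever becomes large with probability at most $w(u)/\beta$. The expected number of chains that are ever large is at most $H/\beta$, and at most $H/\beta$ are large initially.

\paragraph{Tokens.}
Play large chains in $\eta$-blocks, with $\eta=\eps\beta/H$. By Lemma~\ref{lem:block} this costs at most $\eps$, and the expected number of blocks is at most $H/\beta+H/\eta$. We allow at most $L=\lceil(H/\beta+H/\eta)/\eps\rceil$ blocks in total, which fails with probability at most $\eps$. Put $\xi=\eps/L$.

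For $0\le d\le L$ we define the \emph{$d$-type} of a state. Target states have type ``target'' and dead states have type ``dead''. All other states have one common $0$-type. For $d\ge1$, their $d$-type is a triple:
\begin{itemize}
\item the setup cost of the chain, rounded down to a multiple of $\xi$;
\item the expected cost of a block from this state, rounded in the same way;
\item the law of the $(d-1)$-type after that block, rounded to a fixed finite $\xi$-net in total variation distance.
\end{itemize}
Both costs lie in $[0,1]$. So the number $m$ of possible $L$-types depends only on $L$ and $\xi$. A \emph{token} is an abstract chain whose state is a type and which moves according to the costs and the law recorded in that type. A token starts at an $L$-type. Since $\delta<\xi$, a chain that was once small has rounded setup cost $0$.

\paragraph{Suppliers.}
For a small chain at $u$, let $x_u\in\mathbb R_{\ge0}^m$ list, for each $L$-type, the probability that the next step makes the chain large with that type. The sum $|x_u|$ of the entries is at most $\delta/\beta$. The \emph{supplier} of the chain moves with its transition law conditioned on not becoming large. A supplier step from $u$ costs $C_u$ and produces the \emph{output} $x_u$. For a supplier played from $u$ until it dies,
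\begin{equation}\label{eq:supply}
\E\sum|x|\le2w(u)/\beta,\qquad \E\sum C\le2w(u).
\end{equation}
To see this, run the real chain. Each time it becomes large, restart it from a conditioned successor of the state it just left. This generates the supplier, and $\E\sum|x|$ is the expected number of restarts. The first attempt costs at most $w(u)$ and ends in a restart with probability at most $w(u)/\beta$. For each later attempt the corresponding bounds are $\delta$ and $\delta/\beta\le1/2$. Summing gives \eqref{eq:supply}.

\paragraph{The Poisson game.}
This game has one token for each initially large chain and one supplier for each small chain. A setup is paid whenever the object played changes. Let $\Lambda\in\mathbb R^m$ be the total output so far. Each type $k$ has an independent unit-rate Poisson process on $(0,\infty)$. When $\Lambda_k$ passes one of its points, a token of type $k$ is born, and the supplier responsible is retired. At most $L$ token moves are allowed. On stopping, the player pays $q$ for each missing target token.

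\begin{lemma}\label{lem:poisson}
The bounded game and the Poisson game can simulate each other with additive loss $O(\eps)$. A strategy for the Poisson game can be carried out efficiently in the bounded game.
\end{lemma}

\begin{proof}
We couple the games step by step. A supplier step from $u$ creates independent Poisson numbers of tokens with means $x_{u,k}$. Except with probability $|x_u|^2$, we can arrange one of two outcomes. Either nothing is born and the chain and its supplier move to the same state, or exactly one token is born and the chain becomes large with that type. By \eqref{eq:supply} the total failure probability is at most $2\delta H/\beta^2\le\eps$.

A token move and a block can be coupled to give the same type except with probability $\xi$. Their costs, including setups, differ by at most $2\xi$. There are at most $L$ such moves. In either direction, the outcome in one game is sampled from the coupling given the outcome in the other.
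\end{proof}

\subsection{Reduction to a Ticket Game}

We next make the births part of a game of constant size. Put
\[
\rho=\min(\eps/m,\ \eps^2\beta/H),\qquad D=\lceil2H/(\eps\beta\rho)\rceil .
\]
In the \emph{ticket game}, suppliers produce output but cause no births and never retire. A \emph{center} holds the tokens and has three kinds of action.
\begin{enumerate}
\item Move a token, at most $L$ times in all. Its setup is paid unless the center's previous action moved the same token.
\item Open a ticket of some type $k$, at most $D$ times in all. This yields a token of type $k$ with probability $1-e^{-\rho}$. The $l$-th ticket of type $k$ may be opened only when $\Lambda_k\ge(l+1)\rho$.
\item Stop, paying $q$ for each missing target token.
\end{enumerate}
Each center action is preceded by a \emph{phase} in which suppliers may be played. A supplier pays its setup once for each phase in which it is played.

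\begin{lemma}\label{lem:ticket}
The optimum of the ticket game is at most that of the Poisson game plus $O(\eps)$.
\end{lemma}

\begin{proof}
We simulate a strategy for the Poisson game. Cut each Poisson process into cells of length $\rho$. Sample the first two cells of each type privately, and fail if one is nonempty. This has probability at most $2m\rho\le2\eps$.

When $\Lambda_k$ enters cell $l+2$, we may open ticket $l$ of type $k$. Let it decide whether that cell is nonempty, and sample the points of the cell privately. Fail if there are two or more, which has total probability at most $D\rho^2=O(\eps)$. The token is handed to the simulated strategy when $\Lambda_k$ passes its point. By \eqref{eq:supply} and Markov's inequality, more than $D$ tickets are needed with probability at most $\eps$.

Tickets are opened only right after supplier steps. So whenever the center pays a token's setup, the simulated strategy pays it too. Each center action causes at most one extra supplier setup, for a total of at most $(L+D)\delta\le\eps$.
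\end{proof}

A \emph{plan} $\Pi$ is a deterministic decision tree for the center that branches only on the outcomes of the center's own actions. The number of plans and their sizes are bounded independently of $\delta$ and of the instance. Let $\Pr[\nu]$ be the probability of reaching node $\nu$, and let $\cen(\Pi)$ be the center's expected cost. A node $\nu$ that opens the $l$-th ticket of type $k$ has \emph{demand} $d_\nu=(l+1)\rho$, and we write $k(\nu)=k$.

A \emph{local rule} for supplier $i$ says how to play it in the phase before each node $\nu$, using only $\nu$, the supplier's own history and its own random coins. Let $\mathrm{cost}_i$ be its expected cost, including setups. Let $z_{i,\nu}$ be its expected output of type $k(\nu)$ up to the action at $\nu$, given that $\nu$ is reached. Define
\[
\LP(\Pi)=\min_{\text{local rules}}\ \sum_i\mathrm{cost}_i+\frac{2K}{\rho}\sum_{\text{ticket nodes }\nu}\Pr[\nu]\Big(d_\nu-\sum_iz_{i,\nu}\Big)^+ .
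\]
A local rule is a policy in a Markov decision process with states $(\nu,u,b)$, where the bit $b$ records whether the setup has been paid in this phase. Every policy terminates almost surely. Both $\mathrm{cost}_i$ and $z_{i,\nu}$ are linear in its occupation measure, so $\LP(\Pi)$ is a linear program of polynomial size.\footnote{The irrational constant $e^{-\rho}$ enters only through the weights $\Pr[\nu]$ in the objective, and it is enough to know these within a factor $1+\eps$.}

\paragraph{Algorithm 3.}
Enumerate all plans and choose one that minimizes $\cen(\Pi)+\LP(\Pi)$. In the Poisson game, follow this plan and run its optimal local rules independently. Postpone all supplier steps until just before the next ticket node. Let the $l$-th ticket of type $k$ succeed if the cell $((l-1)\rho,l\rho]$ of process $k$ is nonempty. If $\Lambda_k<l\rho$ when this ticket is due, quit.

\subsection{Analysis}

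\begin{lemma}\label{lem:upper}
Algorithm 3 has expected cost at most $\cen(\Pi)+\LP(\Pi)+O(\eps)$.
\end{lemma}

\begin{proof}
Postponing supplier steps does not increase their cost, and it ensures that token setups are paid as in $\cen(\Pi)$. Compare with an ideal run in which no supplier retires and we never quit for lack of output. That run costs at most $\cen(\Pi)+\sum_i\mathrm{cost}_i$. It remains to bound the cost of quitting.

By \eqref{eq:supply}, the expected number of retirements is at most $2H/\beta$, and each loses expected output at most $2\delta/\beta$. So the lost output exceeds $\rho/4$ with probability $O(\delta H/(\beta^2\rho))$.

Fix a ticket node $\nu$ with demand $(l+1)\rho$. If $\sum_iz_{i,\nu}<(l+\frac12)\rho$, the penalty term of $\nu$ is at least $K\Pr[\nu]$, which pays for quitting there. Suppose instead that $\sum_iz_{i,\nu}\ge(l+\frac12)\rho$. Given that the ideal run reaches $\nu$, the outputs of different suppliers are independent. The lifetime output $O_i=\sum_t|x_{u_t}|$ of supplier $i$ satisfies
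\[
\E O_i^2\le2\,\E\sum_t|x_{u_t}|\sum_{t'\ge t}|x_{u_{t'}}|\le2\cdot\frac{2\delta}{\beta}\cdot\frac{2w(s_i)}{\beta}.
\]
By Chebyshev's inequality, the ideal output of type $k(\nu)$ is below $(l+\frac14)\rho$ with probability $O(\delta H/(\beta\rho)^2)$. A path has at most $D$ ticket nodes, so for small $\delta$ all these probabilities add up to at most $\eps$.
\end{proof}

The key lemma says that the center gains almost nothing by watching the suppliers.

\begin{lemma}[Key Lemma]\label{lem:lower}
The optimum of the ticket game is at least $\min_\Pi(\cen(\Pi)+\LP(\Pi))-\eps$.
\end{lemma}

\begin{proof}
\emph{Prices.} Fix a plan $\Pi$. By linear programming duality there are $\lambda_\nu\in[0,2K/\rho]$ with
\begin{equation}\label{eq:dual}
\LP(\Pi)=\sum_\nu\Pr[\nu]\lambda_\nu d_\nu-\sum_i\phi_i,\qquad
\phi_i=\max_{\text{local rule}}\Big(\sum_\nu\Pr[\nu]\lambda_\nu z_{i,\nu}-\mathrm{cost}_i\Big).
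\end{equation}
Define a price vector $p_\nu$ by
\[
p_{\nu,k}=\sum_{\nu'}\frac{\Pr[\nu']}{\Pr[\nu]}\lambda_{\nu'}\le\frac{2KD}{\rho},
\]
where $\nu'$ ranges over the ticket nodes of type $k$ in the subtree rooted at $\nu$. Then $\phi_i$ is the optimal value of the decision process of supplier $i$ in which a setup earns $-c_i$ and a step from $u$ in phase $\nu$ earns $p_\nu\cdot x_u-C_u$. Let $\phi_i(\nu,u,b)$ be its value function.

\emph{A small martingale.} Fix a strategy for the ticket game, which we may take to be deterministic. For each step $u\to u'$ of a supplier $i$ in a phase $\nu$, consider the difference
\[
\phi_i(\nu,u',1)-\E[\phi_i(\nu,u',1)\mid u].
\]
Let $M_\Pi$ be the sum of these martingale differences up to the first center action that deviates from $\Pi$.

To bound $\E M_\Pi^2$, fix $i$ and $\nu$ and put $f(u)=\phi_i(\nu,u,1)$. By \eqref{eq:supply}, $0\le f(u)\le Bw(u)\le B\delta$, where $B=4KD/(\rho\beta)$. Let $u_0,u_1,\dots$ be the whole trajectory of the supplier, and put $\bar f_t=\E[f(u_{t+1})\mid u_t]$. The Bellman inequality gives $f(u_t)\ge\bar f_t-C_{u_t}$. Hence
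\[
\Var(f(u_{t+1})\mid u_t)\le\E[f(u_{t+1})^2\mid u_t]-f(u_t)^2+2B\delta\,\big(f(u_t)-\bar f_t+C_{u_t}\big).
\]
Sum over $t$ and take expectations. Since $f$ vanishes at dead states, the sum telescopes, and by \eqref{eq:supply} it is at most $2B\delta(B+2)w(s_i)$. Summing over $i$ and $\nu$ gives
\[
\E M_\Pi^2\le2B(B+2)H\,|\Pi|\,\delta ,
\]
where $|\Pi|$ is the number of nodes. Neither $B$ nor the number or size of the plans depends on $\delta$. So for small $\delta$ we have $\sum_\Pi\E|M_\Pi|\le\eps$.

\emph{Conditioning on the suppliers.} Let $\omega$ be the collection of all supplier trajectories. The center's chance outcomes are independent of $\omega$. Given $\omega$, the center therefore follows some plan $\Pi=\Pi(\omega)$ and has expected cost $\cen(\Pi)$. Add up the Bellman inequalities of all suppliers along the run. This gives
\[
\text{supplier cost}\ \ge\ \sum_{\text{steps}}p_\nu\cdot x_u-\sum_i\phi_i-M_\Pi-M',
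\]
where $M'$ collects the martingale differences caused by the center's chance outcomes. Thus $\E[M'\mid\omega]=0$.

Given $\omega$, the output available at each ticket node $\nu$ is a fixed number, and it is at least $d_\nu$. By the definition of the prices,
\[
\E\Big[\sum_{\text{steps}}p_\nu\cdot x_u\ \Big|\ \omega\Big]\ge\sum_\nu\Pr[\nu]\lambda_\nu d_\nu .
\]
By \eqref{eq:dual}, the total expected cost given $\omega$ is at least $\cen(\Pi)+\LP(\Pi)-\E[|M_\Pi|\mid\omega]$. Bound $|M_{\Pi(\omega)}|$ by the sum over all plans, and average over $\omega$.
\end{proof}

Lemmas~\ref{lem:poisson}--\ref{lem:lower} solve every bounded game within additive error $O(\eps)$. The computation consists of linear systems and constantly many linear programs. With Lemma~\ref{lem:bounded}, this proves Proposition~\ref{prop:add} and hence Theorem~\ref{thm:ptas}.

\section{Markov Game with General Metric}

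In this section we prove Theorem~\ref{thm:quota}. Let $X$ be the distance travelled by an optimal strategy plus the sum of $W_i$ over the chains it finishes. By Lemma~\ref{lem:fair}, $\E X\le\OPT$. Let $B_0\le X$ be the least distance from the root to a chain. Our strategy runs phases with budgets $B_j=2^jB_0$, each starting and ending at the root, until it has enough reward.

We use one external result. Suppose the vertices carry polynomially bounded integer prizes. In polynomial time one can find a closed tour from the root, of length at most $4B$, whose prize is at least that of every walk from the root of length at most $B$. This follows from Garg's $2$-approximation for rooted $k$-MST \cite{Gar05}, by replicating each vertex according to its prize and doubling the tree.

\subsection{Sub-procedure for One Phase}

Fix a phase with budget $B$, and condition on the history before it. Only unfinished chains matter. We now write $W_i$ for the prevailing cost from the current state, which is at most the original one. For a \emph{scale} $\theta\in\{1,2,4,\dots\}$ define
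\[
\widetilde R_i=\min(R_i/\theta,1),\quad \tau_i=20B\,\E\widetilde R_i,\quad
v_i=\E(\tau_i-W_i)^+,\quad y_i=\E[W_i;W_i\le\tau_i].
\]
The law of $W_i$ is computed by solving linear systems. Take as prizes the $v_i$ rounded down to multiples of $B/n$. Find $m=250$ tours $T_1,\dots,T_m$ as above, each on the vertices not used by the earlier ones, and let $T$ be their union.

Call $\theta$ \emph{poor} if some tour has prize below $B$ and $\sum_Ty_i<mB$. Otherwise call it \emph{rich}. If $\sum_Ty_i\ge mB$, discard vertices from $T$ until this sum lies in $[mB,(m+20)B]$. The \emph{batch} of $\theta$ travels the tours and plays each $i\in T$ to threshold $\tau_i$. Its expected cost is at most $(5m+20)B$.

\paragraph{Algorithm 4.}
Let $\theta$ be the least poor scale; every scale above $40n$ times the largest possible reward is poor. Run the batch of $\theta$ and, if $\theta>1$, the batch of $\theta/2$.

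\subsection{Analysis}

The \emph{rival} replays the optimal strategy from the start of the game, on the same trajectories and rewards. It \emph{selects} $i$ when it finishes a chain $i$ that we had not finished before this phase. It halts just before its distance plus the sum of the selected $W_i$ would exceed $B$. It learns nothing about $W_i$ before visiting $i$, and nothing about $R_i$ before selecting $i$. If $X\le B$, the chains it selects carry all the reward that we still need.

\begin{lemma}\label{lem:poor}
Let $\theta$ be poor. With probability at least $0.85$, the selected chains that the batch of $\theta$ does not finish have total reward below $\theta$.
\end{lemma}

\begin{proof}
Let $A$ be this set of chains. If $i\in A\cap T$, then $\tau_i<W_i$. If $i\in A\setminus T$, then $\tau_i\le W_i+(\tau_i-W_i)^+$. Since some tour has prize below $B$, the vertices outside $T$ on the rival's walk have $\sum v_i\le2B$, allowing for rounding. Hence $\E\sum_A\tau_i\le3B$, so $\E\sum_A\widetilde R_i\le3/20$. A total reward of at least $\theta$ forces $\sum_A\widetilde R_i\ge1$, and we apply Markov's inequality.
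\end{proof}

\begin{lemma}\label{lem:rich}
Let $\theta$ be rich. With probability at least $0.9$, the unselected chains that the batch of $\theta$ finishes have total reward at least $2\theta$.
\end{lemma}

\begin{proof}
Let $O$ be the set of vertices that the rival visits. We claim that, surely,
\begin{equation}\label{eq:rich}
\sum_{T}y_i+\sum_{T\setminus O}v_i\ge(m-2)B .
\end{equation}
This is clear if $\sum_Ty_i\ge mB$. Otherwise each $T_t$ has prize $\pi_t\ge B$. Let $o_t$ be the prize of $O\cap T_t$, and put $O_t=\sum_{t'\ge t}o_{t'}$. By the choice of the tours, $\pi_t\ge O_t$. Let $t^*$ be the last index with $O_{t^*}>B$, or $0$ if there is none. For $t<t^*$ we have $\pi_t-o_t\ge O_{t+1}>B$. The indices $t>t^*$ contribute at least $(m-t^*)B-B$ in total. This proves \eqref{eq:rich}.

Let $A$ be the set in the statement. For $i\in T$, put $\zeta_i=W_i\ind[W_i\le\tau_i]$ if $i\in O$, and $\zeta_i=\tau_i\ind[W_i\le\tau_i]$ otherwise. Then $\sum_A\tau_i\ge\sum_T\zeta_i-B$.

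Reveal the $W_i$ in the order of the rival's visits, and then the remaining ones. The conditional mean of $\zeta_i$ is $y_i$ if $i\in O$ and $y_i+v_i$ otherwise. By \eqref{eq:rich} these means sum to at least $(m-2)B$. Moreover $\zeta_i\in[0,20B]$. For a random variable $U\in[0,1]$ we have $\E e^{-U}\le e^{-\E U/2}$ and $\E e^{-U/2}\le e^{-0.39\,\E U}$. The rewards in $A$ are independent of the rival's run and of all the $W_i$. Therefore
\[
\E\exp\Big(-\sum_A\widetilde R_i\Big)\le\E\exp\Big(-\sum_A\frac{\tau_i}{40B}\Big)\le\exp\Big(\frac1{40}-\frac{0.39(m-2)}{20}\Big)<e^{-4.8}.
\]
So $\Pr[\sum_A\widetilde R_i<2]\le e^{-2.8}<0.1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quota}]
Apply Lemma~\ref{lem:poor} to $\theta$ and, if $\theta>1$, Lemma~\ref{lem:rich} to $\theta/2$. If $\theta=1$, a reward below $\theta$ is zero. In both cases the phase collects at least the rival's reward with conditional probability at least $3/4$.

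Let $u_j$ be the probability that we are not done after phase $j$, with $u_{-1}=1$. Then $u_j\le u_{j-1}/4+\Pr[X>B_j]$. Any partial sum $U$ of $\sum_{j\ge0}B_ju_{j-1}$ thus satisfies
\[
U\le B_0+U/2+2\sum_jB_j\Pr[X>B_j]\le U/2+4\,\E X .
\]
Phase $j$ costs at most $2(5m+20)B_j$ in expectation. The total is at most $16(5m+20)\,\OPT<21000\,\OPT$.
\end{proof}

\section{Conclusions and Open Problems}

Theorems~\ref{thm:ptas} and~\ref{thm:hard} determine the approximability of \Unit, and Theorem~\ref{thm:index} confirms that the index strategy has a small ratio. Three questions remain. We have not found the exact ratio of the index strategy within $[1.619,2]$. We do not know whether \Setup\ has an approximation scheme when $K$ is part of the input; our use of bands needs $K$ to be fixed. Finally, our constant for general metrics is large, and we do not treat general combinatorial constraints in that setting.

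\appendix

\section{A Lower Bound for the Index Strategy}\label{app:example}

Let $r=5/2$, $\Delta=r\ln r/(r^2-r+1)$ and $\kappa=(r-1)\Delta$. Fix $m$, let $N\to\infty$, and put $a_k=Nr^k$. All setup costs are $1$. The chains come in classes $0,\dots,m-1$, and the classes up to $k$ contain $\lfloor\kappa a_k\rfloor$ chains in total. A chain of class $k$ moves as follows.
\begin{itemize}
\item Its first step is free. It leads to the target with probability $1/a_k$, and otherwise to a state $x_k$.
\item For $j<m$, the step from $x_j$ is free. With probability $p_j=1/(a_{j+1}-a_j-1)$ it leads to a state from which one step of cost $a_j+1$ reaches the target. Otherwise it leads to $x_{j+1}$.
\item From $x_m$, one step of cost $a_m+1$ reaches the target.
\end{itemize}
(The free steps may be given tiny positive costs.) The chain has $g_i=a_k$. For $j<m$, the state $x_j$ has grade $a_j+1$ and, by \eqref{eq:dummy}, dummy grade $a_{j+1}$.

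At level $a_k$, Algorithm 1 visits the chains of class at most $k$ and leaves each at $x_k$ unless it succeeds. The exception is the last chain visited at each level, which advances one state further. This changes the probabilities below by a factor $1+o(1)$. At level $a_0$ the success probabilities sum to $\kappa+o(1)$. At level $a_k$ with $1\le k<m$, new chains contribute $\kappa(1-1/r)$ and old chains contribute $\kappa/(r-1)=\Delta$. These add up to $\ln r$.

Hence, for $k<m$ and $a_k+1\le y<a_{k+1}$,
\[
\Pr[Z>y]\to e^{-\kappa}r^{-k},\qquad \Pr[Y^*>y]\to e^{-\kappa-\Delta}r^{-k}.
\]
The extra factor $e^{-\Delta}$ is the limit of $(1-p_k)^{\lfloor\kappa a_k\rfloor}$. Since $Y^*\le a_m+1$, we get
\[
\E Z\ge(1-o(1))\,N\,m(r-1)e^{-\kappa},\qquad
\E Y^*=(1+o(1))\,N\big(1+m(r-1)e^{-\kappa-\Delta}\big).
\]
The one-setup game has optimum $\E Y^*$ \cite{DTW03}. Simulate its optimal strategy, prefetching all free steps of a chain at the first visit. At most one setup is repeated, namely for the final step. So $\OPT\le\E Y^*+1$. Letting $N\to\infty$ and then $m\to\infty$ shows that the ratio is at least $e^\Delta=(5/2)^{10/19}$. \qed

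\section{Hardness of \Unit}

We prove Theorem~\ref{thm:hard} by a reduction from \textsc{3-Partition} \cite{GJ79}. We are given $3m$ integers in unary, called item sizes, that lie strictly between $B/4$ and $B/2$ and sum to $mB$. The question is whether they split into $m$ groups of sum $B$. Add $m-1$ \emph{separators} of size $1$. Put $\Sigma=mB+m-1$ and $t_0=100\Sigma^2$. All setup costs are $c=1/(2t_0^2)$, which becomes $1$ after scaling.

The concave map $f_\sigma(y)=y/(1+\sigma y)$ adds $\sigma$ to $1/y$. Its tangent at $y=1/t$ is
\[
L_{\sigma,t}(y)=\frac{\sigma+t^2y}{(t+\sigma)^2},\qquad\text{and}\qquad
L_{\sigma,t}(y)-f_\sigma(y)=\frac{\sigma(1-ty)^2}{(t+\sigma)^2(1+\sigma y)} .
\]
For $t\ge t_0$, the map $L_{\sigma,t}$ sends $[0,1/t_0]$ into itself.

\paragraph{The chains.}
An item of size $\sigma$ receives the lines $L_{\sigma,t}$ for $t=t_0+\Sigma,\,t_0+\Sigma-1,\dots,t_0$, in this order. Separator $j$ receives the single line $L_{1,t}$ with $t=t_0+jB+j-1$. Write the $d$-th line of an item or separator as $\alpha_d+q_dy$, and put $\alpha_0=c$ and $q_0=1$. The $\alpha_d$ increase and the $q_d$ decrease.

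The corresponding chain is a path. Its $d$-th step costs $(\alpha_d-\alpha_{d-1})/q_{d-1}$ and reaches the target with probability $1-q_d/q_{d-1}$; otherwise it moves along the path. At the end of the path, a \emph{sure step} of cost $1/t_0$ reaches the target. Thus a first visit of $d$ steps, followed on failure by a continuation of cost $y$, has expected cost $\alpha_d+q_dy$.

\paragraph{The cost of a strategy.}
A deterministic strategy is a fixed sequence of visits that ends with a sure step. We evaluate it backwards from $y=1/t_0$. A first visit applies one of the lines of its chain. A later visit maps $y$ to at least $c+qy$, where $q$ is at least the ratio of the smallest to the largest slope of the chain's lines:
\[
q\ge\Big(1-\frac{\sigma\Sigma}{(t_0+\sigma)(t_0+\Sigma)}\Big)^2\ge1-\frac{2\Sigma^2}{t_0^2}.
\]
So $c+qy\ge y$ for $y\le1/t_0$. All the maps are increasing. The cost is therefore at least the value $y^*$ obtained by applying only the lines of the first visits.

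Each line adds at most its size to $1/y$. Hence $1/y^*\le t_0+\Sigma$, with equality exactly when every chain is used and every line is applied at its point of tangency. In that case separator $j$ is preceded, in backward order, by total size $jB+j-1$. The separators then cut the items into groups of sum $B$. Conversely, such a partition gives a strategy of cost exactly $1/(t_0+\Sigma)$. Its last visit uses the line with $t=t_0$, so the sure step is available without a further setup.

\paragraph{The gap.}
Suppose no partition exists. If every line is applied at its point of tangency, some chain is unused, and $1/y^*\le t_0+\Sigma-1$. Otherwise consider the first line $L_{\sigma,t}$ that is not. It is applied at $y=1/t'$ for an integer $t'\ne t$ in $[t_0,t_0+\Sigma]$. There
\[
L_{\sigma,t}(y)-f_\sigma(y)=\frac{\sigma(t'-t)^2}{(t+\sigma)^2\,t'(t'+\sigma)}\ge\frac1{2t_0^4}.
\]
Both values are at most $1/t_0$, so $1/y$ falls short by at least $1/(2t_0^2)$, and later lines cannot make this up. In both cases the optimum exceeds $1/(t_0+\Sigma)$ by a factor of at least $1+1/(4t_0^3)$. Since $t_0$ is polynomial in the input size, the theorem follows. \qed

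\end{document}
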